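# A short proof of the dynamic j-tree theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goranci, Henzinger, Kiss, Momeni and Zöcklein showed how to maintain a few $j$-trees that approximate the cuts of a fully dynamic graph within $O(\log n\log\log n)^L$, in amortized time $(n/j)^{2/L}\log^{O(L)}n$. Their main tool is a fully dynamic cut sparsifier that supports vertex splits with low recourse. We give a short proof of their theorem without vertex splits. Between two rebuilds our structures change monotonically, so their recourse can be read off from their final size.

## 1. Introduction

Graphs are undirected and capacitated, and may have parallel edges. We write $G(S)$ for the total capacity of the edges of $G$ with exactly one end in $S$. A graph $H$ *dominates* $G$ if $H(S)\ge G(S)$ for all $S$. A *$j$-tree* is the union of a rooted forest with at most $j$ roots and a graph on those roots, called the *core*. The notation $\tilde O$ hides factors $\log^{O(1)}n$.

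### Previous results

Räcke [2] approximated the cuts of a graph by a distribution over trees. Mądry [3] introduced $j$-trees to obtain such approximations quickly. Chen, Goranci, Henzinger, Peng and Saranurak [4] maintained $j$-trees dynamically, with nearly logarithmic quality and update time $\tilde O(n^{2/3})$. Expander hierarchies give quality and update time $n^{o(1)}$ [5, 6].

The best known result with polylogarithmic quality is Theorem 1.1 of Goranci, Henzinger, Kiss, Momeni and Zöcklein [1]. For $1\le L\le o\big(\sqrt{\log(n/j)/\log\log n}\big)$, it explicitly maintains $\log^{O(L)}n$ many $O(j)$-trees of capacity ratio $n^{2L+1}U\log^{O(L)}n$, with the quality and update time given in the abstract. To my knowledge, the proof in [1] is the only one so far. We prove the following slightly stronger statement.

> **Theorem.** Fix a constant $c\ge1$. Let $G$ be a dynamic $n$-vertex graph with $O(n^2)$ edges and capacities in $[1,U]$, where $U=\mathrm{poly}(n)$. Suppose $G$ starts with $m_0$ edges and undergoes edge insertions and deletions. For any integers $1\le j\le n$ and $1\le L\le\log n$, one can explicitly maintain a collection $\mathcal H$ of $O(\log n)$ many $j$-trees on $V(G)$ with the following properties.
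>
> 1. For each fixed time and each fixed set $S$, with probability at least $1-n^{-c}$, every $H\in\mathcal H$ dominates $G$ and
> $$\min_{H\in\mathcal H}H(S)\le O(\log n\log\log n)^L\cdot G(S).$$
> 2. Initialization and the first $q$ updates take total time
> $$\tilde O(m_0)+(n+q)\,(n/j)^{2/L}\log^{O(L)}n.$$
> 3. Each $H\in\mathcal H$ has capacity ratio $O(n^2U)$, and its core has at most $j$ edges.

The model is that of [1]. The adversary is oblivious. Domination holds with high probability, as it does in [1], whose proof relies on the success of randomized sparsifiers. The terms in item 2 that do not involve $q$ are the cost of reading the input and the initialization time given in [1, §2].

We also allow $G$ to be disconnected. Forest edges of capacity zero are then unavoidable, and the capacity ratio refers to positive capacities. A $j$-tree that dominates a connected graph has no such edges.

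### What is new

The contribution is the proof. It uses three classical results, all of which [1] also uses, and no lemma of [1]. It removes four parts of the original argument.

- **The vertex-split sparsifier** [1, §5 and Appendix A]. That construction needs a structural lemma on spanning forests under splits, a potential argument to simulate splits, and two layers of inductive recourse analysis for three types of update. We keep the vertex set fixed and use one monotone operator on edge sets (Lemma 3).
- **The link-cut trees, Euler-tour trees and vertex renaming** used to maintain a $j$-tree [1, §4]. We split at centroids and recompute each affected piece from scratch (Lemma 2).
- **The flow embeddings in both directions** [1, §4]. One parity argument replaces them (inequality (2)).
- **The branching hierarchy and its count of rebuilds** [1, §6]. We use a single chain with phases of fixed length, analysed by one recurrence (Lemma 5).

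Several ingredients are inherited. Lemma 1 is the multiplicative-weights argument of [2, 3], with the width bounded as in [1]. Making the ends of updated edges into roots comes from [4]. Cutting the lightest edge between adjacent roots appears in [3, 11, 1], and [11] also adds logarithmically many roots per update. Peeling forests [12] and halving the remainder is the sparsification scheme of Abraham et al. [10], who also exploit monotonicity for spanners. Handling a prescribed forest through a minimum spanning forest structure is a known device; see, for example, [14].

## 2. Notation and tools

The *size* of a graph is its number of vertices plus edges. All sizes below are $n^{O(1)}$. An *update* inserts an edge, deletes an edge, or inserts an isolated vertex. The capacity of $e$ is $u(e)$. "With high probability" (whp) means with failure probability at most $n^{-c'}$, for a constant $c'$ as large as we like.

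A random graph $H$ *$\alpha$-approximates* $G$ if $H$ dominates $G$ whp and $\mathbb E\,H(S)\le\alpha\,G(S)$ for every $S$. When approximations are composed using fresh randomness, the factors multiply and the failure probabilities add.

In a rooted forest $F$, let $r(v)$ be the root of the tree containing $v$. The graph $G/F$ on the roots is obtained by replacing each edge $xy$ of $G$ by an edge $r(x)r(y)$ of the same capacity and discarding loops.

A graph is *rounded* if its capacities lie in $\{1,2,4,\dots\}$. Our rounded graphs arise from the input by at most $L+1$ nested uses of Lemma 3, each of which multiplies capacities by $n^{O(1)}$. Their capacities are therefore $n^{O(\log n)}$ and take only $\tilde O(1)$ distinct values.

**Fact A** (low-stretch trees [7]). Given a multigraph with $M$ edges of positive lengths $\mathrm{len}(e)$, one can compute in near-linear time a forest $T$, consisting of a spanning tree of each component, such that
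$$\sum_e \frac{\mathrm{dist}_T(e)}{\mathrm{len}(e)}\le \frac{\beta M}{2},\qquad \beta=O(\log n\log\log n).$$
Here $\mathrm{dist}_T(e)$ is the length of the $T$-path between the ends of $e$. (Subdividing every edge reduces multigraphs to simple graphs.)

**Fact B** (minimum spanning forests [8]). In a multigraph of size $m$ with distinct edge weights, the minimum spanning forest can be maintained deterministically under any sequence of edge deletions in total time $\tilde O(m)$.

**Fact C** (sampling by connectivity [9]; see [10, Lemma 5.6]). For $0<\varepsilon<1$ there is an integer $\rho=O(\varepsilon^{-2}\log^2n)$ with the following property. In a unit-capacity multigraph, take any set of edges each of which has $\rho$ edge-disjoint paths between its ends. Independently delete or double each of these edges, with probability $1/2$ each. Then whp all cuts are preserved within a factor $1\pm\varepsilon$.

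## 3. A random tree

Let $T$ be a tree on $V(G)$. For $f\in T$, let $\mathrm{load}(f)$ be the total capacity of the edges of $G$ whose $T$-path uses $f$.

**Lemma 1.** Let $G$ have size at most $m$, and let $k\ge1$ be an integer. In time $\tilde O(mk)$ one can sample a tree $T$ on $V(G)$ and a set $X$ of at most $m/k$ of its edges, such that edges of $T$ outside $G$ have load $0$ and every edge $e$ of $G$ satisfies
$$\mathbb E\big[\mathrm{load}(e)\cdot\mathbf 1\{e\in T\setminus X\}\big]\le3\beta\,u(e).$$

*Proof.* We may assume that $G$ has an edge. Give each edge a weight $w(e)$, initially $1$, and let $W$ denote the current total weight. Perform $N=k\lceil\log_2m\rceil$ rounds as follows.

Replace each edge $e$ by $\mu(e)=\lceil m\,w(e)/W\rceil$ parallel copies of length $\mathrm{len}(e)=\mu(e)/u(e)$. There are at most $2m$ copies. Apply Fact A, and link the resulting trees arbitrarily into one tree $T$. The links have load $0$. For an edge $e$ of $G$, put $\kappa(e)=\mathrm{load}(e)/u(e)$ if $e\in T$, and $\kappa(e)=0$ otherwise. Exchanging the order of summation gives
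$$\sum_e\mu(e)\kappa(e)=\sum_{f\in T\cap G}\mathrm{len}(f)\,\mathrm{load}(f)=\sum_eu(e)\,\mathrm{dist}_T(e)=\sum_e\mu(e)\frac{\mathrm{dist}_T(e)}{\mathrm{len}(e)}\le\beta m.\tag{1}$$

Let $X=\{e:\kappa(e)>\beta k\}$. Since $\mu\ge1$, (1) gives $|X|\le m/k$. Put $x(e)=\min\{1,\kappa(e)/(\beta k)\}$. Since $\mu(e)\ge m\,w(e)/W$, (1) also gives $\sum_ew(e)x(e)\le W/k$. End the round by multiplying each $w(e)$ by $1+x(e)$. This multiplies $W$ by at most $1+1/k$.

Let $\sigma(e)$ be the sum of $x(e)$ over all rounds. As $2^x\le1+x$ on $[0,1]$, the final weights satisfy
$$2^{\sigma(e)}\le w(e)\le W\le m\exp(N/k)\le2^{3N/k}.$$
Return the pair $(T,X)$ of a uniformly random round. Then $\mathbb E\,x(e)\le3/k$, and $\mathrm{load}(e)=\beta k\,x(e)u(e)$ whenever $e\in T\setminus X$. ∎

## 4. A shrinking forest

**Lemma 2.** Let $G$ be a fixed graph of size at most $m$, and let $T$ be a tree on $V(G)$. Starting with a single root, one can serve requests "make $v$ a root" while maintaining a rooted forest $F\subseteq T$ on $V(G)$ and all values $r(v)$. The total time is $\tilde O(m)$ plus $O(1)$ per request, and the following hold.

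- **(a)** Each request adds $O(\log n)$ roots. Roots remain roots, and $F$ only loses edges.
- **(b)** Each value $r(v)$ changes $O(\log n)$ times.
- **(c)** For every $f\in F$, the set $D_f$ of vertices below $f$ satisfies $G(D_f)\le2\,\mathrm{load}(f)$.

*Proof.* Let $R$ be the set of roots, and call the components of $T-R$ *pieces*. We keep the invariant that each piece is adjacent to at most two roots. If a piece is adjacent to two roots $a,b$, its *spine* is the $T$-path from $a$ to $b$.

Order the edges of $T$ by load, breaking ties in a fixed way. Obtain $F$ from $T$ by removing, for every two roots, the lightest edge on the path between them. Clearly $F$ only loses edges as $R$ grows.

A path between two roots is a concatenation of spines and of edges joining two roots. So the removed edges are exactly the edges joining two roots and the lightest edge of each spine. Hence every component of $F$ contains exactly one root.

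To serve a request, repeat the following until $v\in R$:

> Let $P$ be the piece containing $v$. Add to $R$ a centroid $y$ of $P$, that is, a vertex whose removal leaves components of at most $|P|/2$ vertices. If $P$ has a spine, also add the spine vertex $z$ nearest to $y$.

This preserves the invariant. If $P$ had one neighbour $a$, each new piece has its neighbours among $a,y$. If $P$ had two neighbours $a,b$, then the path between any two of $a,b,y$ contains $z$, so each new piece has at most one neighbour other than $z$.

Other pieces are unaffected. We recompute the pieces, $F$ and $r$ on $P$ from scratch in time $O(|P|)$. Since piece sizes halve, each vertex takes part in $O(\log n)$ such steps. This proves (a), (b) and the time bound.

For (c), note that $D_f$ lies within one piece. An edge $f'\ne f$ of $T$ that leaves $D_f$ is not in $F$, so it can only be the lightest edge of that piece's spine. In that case, the $F$-path from the end of $f'$ in $D_f$ to its root runs along the spine and contains $f$. Hence $\mathrm{load}(f')\le\mathrm{load}(f)$. The $T$-path of every edge of $G$ leaving $D_f$ uses $f$ or $f'$, which proves (c). ∎

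## 5. A growing sample

When $F$ loses an edge, a vertex of $G/F$ splits in two. We avoid handling such splits by choosing the sample among the edges of $G$, on the original vertex set.

**Lemma 3.** Let $G$ be a rounded graph of size at most $m$, and let $F$ be a rooted forest on $V(G)$. Suppose both undergo a fixed sequence of edge deletions, and $F$ never has more than $s$ components. In total time $\tilde O(m)$ one can maintain a reweighted subgraph $G^*$ of $G$ such that the following hold.

- **(a)** $G^*$ has $\tilde O(s)$ edges. It is rounded, and its capacities exceed those of $G$ by a factor $n^{O(1)}$.
- **(b)** An edge that enters $G^*$ stays until it is deleted from $G$. Its capacity changes $O(\log n)$ times.
- **(c)** At each fixed time, $G^*/F$ 2-approximates $G/F$.

*Proof.* Treat each of the $\tilde O(1)$ capacity values separately and take the union of the results. We may thus assume unit capacities. Fix an order of the edges. For an edge set $A$, define
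$$\Phi(A)=\{e\in A:\ \text{the ends of $e$ are connected by $F$ together with the edges of $A$ preceding $e$}\}.$$
Two properties are immediate.

- $A\setminus\Phi(A)$ is the spanning forest of $A/F$ found by Kruskal's algorithm. In particular, it has fewer than $s$ edges.
- **If $A$ and $F$ only lose edges, then so does $\Phi(A)$.**

Let $h$ be a sufficiently large integer of order $\log n$. Put $\varepsilon=1/(2h)$ and take $\rho$ from Fact C. For each edge, toss fair coins numbered $0,\dots,h-1$, once and for all. Let $A_0$ be the current edge set of $G$, and for $0\le i<h$ define
$$A_i'=\Phi^\rho(A_i),\qquad B_i=A_i\setminus A_i',\qquad A_{i+1}=\{e\in A_i':\text{coin $i$ of $e$ is heads}\}.$$
The graph $G^*$ consists of the sets $B_i$, with capacity $2^{i+1}$ on $B_i$. Each $B_i$ is a union of $\rho$ forests of fewer than $s$ edges, so (a) holds.

*Monotonicity.* By the second property, all the sets $\Phi^t(A_i)$, for $0\le t\le\rho$, only lose edges. An edge $e\in B_i$ has heads on coins $0,\dots,i-1$ and can never enter $A_i'$. So, as long as $e$ is in $G$, there is a least $i'\le i$ with $e\notin A_{i'}'$, and then $e\in B_{i'}$. Thus $e$ stays in $G^*$ and its index only decreases. This proves (b).

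*Time.* For each of the $h\rho$ applications $A\mapsto\Phi(A)$, run Fact B on the edges of $A$, weighted in our order, together with lighter copies of the edges of $F$. The minimum spanning forest consists of $F$ and $A\setminus\Phi(A)$. An edge therefore leaves $\Phi(A)$ exactly when it leaves $A$ or enters this forest. We then delete it from the next instance, if it is present there. Every instance sees only deletions, so the total time is $\tilde O(m)$.

*Cuts.* Fix a time, and view edge sets as unit-capacity graphs. Put
$$Y_i=2^iA_i+\sum_{t<i}2^tB_t,\qquad\text{so that }Y_0=G.$$
The graph $Y_i$ and the sets $A_i,A_i'$ depend only on coins numbered below $i$. We obtain $Y_{i+1}$ from $Y_i$ by deleting or doubling each edge of $A_i'$ according to its coin $i$. So $\mathbb E\,Y_h=G$ edge by edge. Since $G^*\le2Y_h$, the expectation bound in (c) follows.

In $A_i/F$, the ends of each non-loop edge of $A_i'$ are connected in each of the $\rho$ disjoint forests that make up $B_i$. By Fact C applied to $A_i/F$, whp $Y_{i+1}/F$ dominates $(1-\varepsilon)Y_i/F$. Also, whp no edge has $h$ heads, in which case $A_h=\emptyset$ and $G^*=2Y_h$. As $2(1-\varepsilon)^h\ge1$, whp $G^*/F$ dominates $G/F$. ∎

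## 6. One phase

Put $\alpha=18\beta+2$.

**Lemma 4.** There is $\gamma=\log^{O(1)}n$ with the following property. Let $k\ge1$ be an integer, and let $G$ be a rounded graph of size at most $m$ that undergoes at most $m/k$ updates. In total time $\gamma mk$ one can maintain a capacitated rooted forest $F$ on $V(G)$ and a rounded graph $C$ on its roots such that the following hold.

- **(a)** If $m\ge k$, then the size of $C$ and the total number of updates to $C$ are both at most $\gamma m/k$. If $m<k$, then $C$ is a single vertex.
- **(b)** At each fixed time, $F\cup C$ $\alpha$-approximates $G$.

*Proof.* **The algorithm.** Let $G_0$ be the initial graph. All loads refer to $G_0$.

1. Sample $(T,X)$ by Lemma 1, and maintain $F$ by Lemma 2 applied to $G_0$ and $T$. Give each $f\in F$ the capacity $2\,\mathrm{load}(f)$.
2. At the start, make both ends of every edge of $X$ roots. Before an edge is inserted or deleted, make both of its ends roots. An inserted vertex becomes an isolated root.
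3. Write $G=G_{\rm old}\cup G_{\rm new}$, where $G_{\rm old}$ is what remains of $G_0$ and $G_{\rm new}$ consists of the inserted edges still present. Apply Lemma 3 to $G_{\rm old}$ and $F$ on the vertex set $V(G_0)$, and maintain
$$C=(G_{\rm old}^*/F)\cup G_{\rm new}.$$

**Size and time.** If $m<k$, then $X=\emptyset$ and there are no updates, so there is only one root.

Otherwise there are at most $4m/k$ requests, and hence $\tilde O(m/k)$ roots. By Lemma 3(b), an edge that ever belongs to $G_{\rm old}^*$ either belongs to it at the end or is one of the at most $m/k$ deleted edges. By Lemma 3(a), there are thus $\tilde O(m/k)$ such edges. The image of each in $C$ changes $O(\log n)$ times, by Lemmas 2(b) and 3(b). Together with the roots and the edges of $G_{\rm new}$, this gives (a).

To keep $C$ explicit, scan the edges of $G_0$ at $v$ whenever $r(v)$ changes. This costs $\tilde O(m)$ in total. The running time is therefore $\tilde O(mk)$.

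**Cuts.** Fix a time. We claim that for every $S$,
$$\big|G(S)-(G/F)(S)\big|\le F(S).\tag{2}$$
An edge $xy$ of $G$ contributes to the difference only if $S$ separates exactly one of the pairs $\{x,y\}$ and $\{r(x),r(y)\}$. In that case, the paths from $x$ and from $y$ to their roots together cross the cut an odd number of times. So some $f\in F$ crossing the cut lies on exactly one of these paths, which means that $xy$ leaves $D_f$. Charge $u(xy)$ to $f$.

The total charge to $f$ is at most $G(D_f)$. Inserted edges join roots and $D_f$ contains no root, so Lemma 2(c) gives
$$G(D_f)\le G_0(D_f)\le2\,\mathrm{load}(f).$$
This is the capacity of $f$, and (2) follows.

Edges of $X$ and deleted edges join two roots, so they are not in $F$. Thus every edge of $F$ of positive capacity lies in both $T\setminus X$ and $G_{\rm old}$. The graph $G_{\rm old}$ is not random, so Lemma 1 gives
$$\mathbb E\,F(S)\le6\beta\,G(S).\tag{3}$$

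Conditioned on $(T,X)$, the evolution of $F$ is fixed. By Lemma 3(c), $C$ then 2-approximates $G/F=(G_{\rm old}/F)\cup G_{\rm new}$. So whp, for all $S$,
$$F(S)+C(S)\ge F(S)+(G/F)(S)\ge G(S),$$
by (2). Finally, (2) and (3) give
$$\mathbb E\,[F(S)+C(S)]\le\mathbb E\,[F(S)+2(G/F)(S)]\le2G(S)+3\,\mathbb E\,F(S)\le\alpha\,G(S).\qquad∎$$

## 7. The recursion

**Lemma 5.** Let $k\ge\gamma$ and $0\le\ell\le L$ be integers. Let $G$ be a rounded dynamic graph whose size never exceeds $m$. One can explicitly maintain a graph $H$ that $\alpha^\ell$-approximates $G$ at each fixed time, and that consists of a rooted forest on $V(G)$ and a core of size at most $\max\{1,m(\gamma/k)^\ell\}$. Initialization and $q$ updates take total time at most
$$(3\gamma)^{\ell+1}(m+q)k^2.$$

*Proof.* For $\ell=0$, take $H=G$ with every vertex a root.

For $\ell\ge1$, work in phases. A phase runs Lemma 4 for $\lfloor m/k\rfloor$ updates. The next update is applied directly to $G$ and starts a new phase. If $m<k$, output $H=F$. Otherwise, apply the case $\ell-1$ to the dynamic graph $C$ of the phase, with size bound $\gamma m/k$ and fresh randomness. If its output is $H'$, output $H=F\cup H'$.

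The vertices of $H'$ are the roots of $F$. So $F$ and the forest of $H'$ together form a rooted forest, and $H$ has the same core as $H'$. This gives the bound on the core.

Condition on the random choices of Lemma 4 in the current phase. The update sequence of $C$ is then fixed, so $H'$ $\alpha^{\ell-1}$-approximates $C$ by induction. Hence $H$ $\alpha^{\ell-1}$-approximates $F\cup C$. By Lemma 4(b), $H$ $\alpha^\ell$-approximates $G$.

There are at most $1+qk/m\le(m+q)k/m$ phases. By Lemma 4 and induction, each takes time at most
$$\gamma mk+(3\gamma)^\ell\cdot\frac{2\gamma m}{k}\cdot k^2\le(3\gamma)^{\ell+1}mk.$$
Here the cost of erasing a phase's output is charged to its creation. Multiplying the two bounds completes the proof. ∎

## 8. Proof of the theorem

Round all capacities up to powers of two, losing a factor $2$. Let $M=O(n^2)$ bound the number of edges of $G$.

**Making the input sparse.** We combine Lemma 3 with the standard binary counter [13]. Keep the edges in groups $0,\dots,I$, where $I=\lceil\log_2M\rceil$, with the initial edges in group $I$. On each group run Lemma 3, with an edgeless forest and ignoring isolated vertices. A deletion is passed to the group of the edge. At the $t$-th insertion, take the largest $i\le I$ such that $2^i$ divides $t$. Move the new edge and all edges of the lower groups into group $i$, and restart Lemma 3 there.

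Group $i$ has at most $2^i$ edges and is restarted at most once per $2^i$ insertions. So the restarted instances take time $\tilde O(q)$ in total, which also bounds the changes to their samples. The initial instance takes time $\tilde O(m_0)$, and its sample changes $\tilde O(n+q)$ times by Lemma 3(a) and (b).

The union $G'$ of the samples is therefore a rounded graph on $V(G)$ whose size is always at most some $m=\tilde O(n)$. It undergoes $\tilde O(n+q)$ updates, and it 4-approximates the original graph $G$ at each fixed time.

**One $j$-tree.** Apply Lemma 5 to $G'$ with fresh randomness, $\ell=L$ and
$$k=\big\lceil\gamma\,(m/j)^{1/L}\big\rceil.$$
The core has size at most $j$. So the output $H$ is a $j$-tree with at most $j$ core edges, and it $4\alpha^L$-approximates $G$. The total time is
$$\tilde O(m_0)+(3\gamma)^{L+1}k^2\cdot\tilde O(n+q)=\tilde O(m_0)+(n+q)(n/j)^{2/L}\log^{O(L)}n.$$

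**The collection.** Let $\mathcal H$ consist of the outputs of $\lceil(c+1)\log_2n\rceil$ independent runs of the whole construction. Fix a time and a set $S$. By Markov's inequality, each run satisfies $H(S)\le8\alpha^LG(S)$ with probability at least $1/2$. So some run does, except with probability at most $n^{-c-1}$. All runs dominate $G$, except with probability $O(L\log n)\,n^{-c'}$. For large enough $c'$, the total failure probability is at most $n^{-c}$. Since $8\alpha^L=O(\log n\log\log n)^L$, items 1 and 2 follow.

**The capacity ratio.** In the output, report any capacity above $MU$ as $MU$. This increases no cut. It also preserves domination, because no cut of $G$ exceeds $MU$. All positive capacities are at least $1$, so the capacity ratio is at most $MU=O(n^2U)$. This proves item 3 and the theorem. ∎
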